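\documentclass{amsart}

\usepackage{amsmath, amssymb, amsfonts}
\usepackage{dsfont}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\voi}{VoI}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Cov}{\mathsf{cov}}
\DeclareMathOperator{\Prob}{\mathsf{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Optimality Gap of the Value of Information]{On the Optimality Gap of the Value of Information in Feedback Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the tradeoff between packet rate and regulation cost for a Gauss--Markov process, Soleymani, Baras, and Hirche found a Nash equilibrium that pairs a symmetric triggering policy, based on the value of information, with a controller whose estimator ignores silence. A published sequel asserts that this equilibrium is globally optimal in every dimension. In this article, we disprove that assertion and determine its range of validity. We prove that the equilibrium is globally optimal for all systems with state dimension $n$ and horizon $N$ if and only if $n=1$ or $N\le2$. It is suboptimal even for a time-invariant, single-input single-output, second-order system with a constant price of communication, by a margin that does not vanish as the horizon grows. A global optimum always exists, and is obtained by adding deterministic offsets to the estimate during silence. Moreover, we prove that, in every dimension and for every horizon, the loss at the equilibrium is at most twice the optimal loss.
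\end{abstract}

\maketitle

\section{Introduction}
When a sensor transmits only on selected occasions, its silence also carries information. A controller that knows the triggering rule may correct its estimate when no packet arrives, and the rule may be designed to make this correction useful. Practical designs forgo this possibility: they use a triggering rule that is symmetric in the estimation error, and an estimator that runs in open loop between packets. It is natural to ask what they lose.

Soleymani, Baras, and Hirche~\cite{voi} formulated a rate-regulation tradeoff in which this question is precise. Their main theorem gives a Nash equilibrium of the form just described, in which a packet is sent when its \emph{value of information} is nonnegative. An equilibrium need not minimize the loss. Theorem~1 of the sequel~\cite{voi2} states that this one does, for every multi-dimensional Gauss--Markov process, and later work relies on that statement (see e.g.,~\cite{wang}).

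We show that the statement is false. The reason is geometric. In two dimensions, the set of errors for which the trigger stays silent can be the union of a strip and a disk. This set is symmetric but not convex, and some of its central chords are shorter than nearby parallel chords. Given silence, the most likely value of a certain linear function of the error is then different from zero. A controller that predicts this value saves a later transmission more often than one that predicts zero.

\subsection{Related Work}
For scalar processes, Lipsa and Martins~\cite{lipsa} proved that a symmetric threshold policy and a linear estimator are jointly optimal, using a majorization method related to that of Hajek, Mitzel, and Yang~\cite{hajek}. Molin and Hirche~\cite{molin2017} reached a matching conclusion through an iterative algorithm. Nayyar~\emph{et~al.}~\cite{nayyar} covered vector processes with isotropic noise and cost whose state matrix is a multiple of an orthogonal matrix. Recently, Etcibasi, Koksal, and Ekici~\cite{etcibasi} revisited the scalar control problem, and stressed that symmetry is usually assumed rather than derived.

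For general vector processes, Molin and Hirche~\cite{molin2013} established certainty equivalence. Park and Martins~\cite{park} decomposed a remote estimation problem into two-player optimal stopping problems, and studied their jointly optimal and person-by-person optimal solutions. The strongest claim we know of is that of~\cite{voi2}. Symmetric policies were shown to be suboptimal by Gao, Akyol, and Ba\c{s}ar~\cite{gao}, but in a different model, where a second, noisy channel is available. We know of no earlier counterexample with a single reliable channel and Gaussian noise, and of no earlier multiplicative bound on the loss caused by symmetry.

\subsection{Contributions and Outline}
We obtain three results, all in the model of~\cite{voi}. First, the equilibrium is globally optimal for every system with state dimension $n$ and horizon $N$ if and only if $n=1$ or $N\le2$ (Theorem~\ref{thm:dich}). Second, there is a time-invariant second-order system for which its optimality gap stays bounded away from zero as $N\to\infty$ (Theorem~\ref{thm:lti}). Third, its loss never exceeds twice the minimum (Theorem~\ref{thm:two}). The proofs rest on a description of a true global optimum (Proposition~\ref{prop:global}), which adapts the decomposition in~\cite{park} to control. The scalar case of Theorem~\ref{thm:dich} is essentially the result of~\cite{lipsa}. We do not determine whether the factor two can be lowered for Gaussian noise.

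Section~\ref{sec:model} recalls the tradeoff. Section~\ref{sec:main} contains the results and their proofs. Section~\ref{sec:ex} gives two examples, and Section~\ref{sec:concl} concludes.

\subsection{Preliminaries}
We write $x_+=\max\{x,0\}$ and $\|x\|_\Lambda^2=x^T\Lambda x$. The standard normal density is $\varphi$, and $\varphi_s(x)=s^{-1}\varphi(x/s)$. The letters $z,z_0,z_1,\dots$ denote independent standard normal variables. For $\mathcal E\subset\mathbb R$ of finite measure, $\mathcal E^*$ is the centered interval of the same length, and $f^*$ is the symmetric decreasing rearrangement of $f$.

We use two classical facts. By Pr\'ekopa's theorem~\cite{prekopa}, if $f(x,y)$ is log-concave, then so is $\int f(x,y)\,dy$. By Riesz's inequality~\cite[Ch.~3]{lieb}, for nonnegative integrable functions on $\mathbb R$, the integral $\iint f(x)g(x-y)h(y)\,dx\,dy$ does not decrease when $f,g,h$ are replaced by $f^*,g^*,h^*$.

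\begin{definition}[Optimality gap]
The optimality gap of a policy profile is its loss minus the infimum of the loss over all admissible profiles. A profile is globally optimal if its gap is zero.
\end{definition}

\section{Rate-Regulation Tradeoff}\label{sec:model}
For $0\le k\le N$, the state $x_k\in\mathbb R^n$ and the output $y_k$ obey
\[
x_{k+1}=A_kx_k+B_ku_k+w_k,\qquad y_k=C_kx_k+v_k .
\]
The vectors $x_0$, $w_k$, $v_k$ are independent and Gaussian, with means $m_0,0,0$ and covariances $M_0$, $W_k\succ0$, $V_k\succ0$. The event trigger computes the Kalman estimate $\check x_k$ and chooses $\delta_k\in\{0,1\}$. The controller receives $b_{k+1}=\check x_k$ if $\delta_k=1$ and $b_{k+1}=\varnothing$ otherwise, with $b_0=\varnothing$. The information sets are
\[
\mathcal I^c_k=\{b_t,\delta_{t'},u_{t'}: t\le k,\ t'<k\},\qquad \mathcal I^e_k=\mathcal I^c_k\cup\{y_t:t\le k\}.
\]
A profile $(\pi,\mu)$ is admissible if $\pi$ draws $\delta_k$ from a Borel kernel given $\mathcal I^e_k$, and $\mu$ draws $u_k$ from a Borel kernel given $\mathcal I^c_k$. For $\lambda\in(0,1)$, the loss is $\Phi=(1-\lambda)R+\lambda J$, where
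\[
R=\frac1{N+1}\E\sum_{k=0}^N\ell_k\delta_k,\qquad
J=\frac1{N+1}\E\Big[\sum_{k=0}^{N+1}x_k^TQ_kx_k+\sum_{k=0}^Nu_k^TR_ku_k\Big],
\]
and $\ell_k\ge0$, $Q_k\succeq0$, $R_k\succ0$.

Let $S_{N+1}=Q_{N+1}$, and define
\begin{gather*}
\Lambda_k=B_k^TS_{k+1}B_k+R_k,\qquad L_k=\Lambda_k^{-1}B_k^TS_{k+1}A_k,\qquad \Gamma_k=L_k^T\Lambda_kL_k,\\
S_k=Q_k+A_k^TS_{k+1}A_k-\Gamma_k,\qquad \theta_k=\ell_k(1-\lambda)/\lambda .
\end{gather*}
We call $\theta_k$ the price at time $k$. For $k<N$, put $G_k=A_k^T\Gamma_{k+1}A_k$ and $q_k(e)=e^TG_ke$. The decision $\delta_N$ affects only its own cost, so we take $\delta_N=0$ and may then set $\theta_N=0$.

The Kalman filter has the form $\check x_0=m_0+\xi_0$ and $\check x_{k+1}=A_k\check x_k+B_ku_k+\xi_{k+1}$, where $\xi_k$ is the Kalman gain times the $k$th output innovation. The innovations are independent, centered, Gaussian, and unaffected by the policies. Let $\F_k$ be the $\sigma$-field generated by the innovations up to time $k$. Under any profile, the controller can compute the linear estimate
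\begin{equation}\label{eq:lin}
\hat x_0=m_0,\qquad \hat x_{k+1}=A_k\hat x_k+B_ku_k+\delta_kA_k(\check x_k-\hat x_k).
\end{equation}
The mismatch $\tilde e_k=\check x_k-\hat x_k$ obeys $\tilde e_0=\xi_0$ and $\tilde e_{k+1}=(1-\delta_k)A_k\tilde e_k+\xi_{k+1}$. The equilibrium $(\pi^\star,\mu^\star)$ of~\cite[Thm.~1]{voi} consists of the control policy $u_k=-L_k\hat x_k$ and the best response to it, which is recalled below.

\begin{remark}
Throughout, $\hat x_k$ denotes the output of (\ref{eq:lin}). It equals $\E[x_k|\mathcal I^c_k]$ at the equilibrium, but not under an arbitrary profile.
\end{remark}

\section{Optimality Gap of the Value of Information}\label{sec:main}
We first express the gap through two dynamic programs. We then decide when it can be positive, and finally bound it.

\subsection{Formula of the Optimality Gap}
The following lemma removes the terms that no policy can influence.

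\begin{lemma}\label{lem:red}
Let $r_k=u_k+L_k\hat x_k$. There is a constant $c\ge0$, independent of the policies and the prices, such that every profile with finite loss satisfies $\Phi=\frac{\lambda}{N+1}(c+\Psi)$, where
\[
\Psi=\E\Big[\|r_0\|^2_{\Lambda_0}+\sum_{k=0}^{N-1}\Big(\theta_k\delta_k+\|r_{k+1}+(1-\delta_k)L_{k+1}A_k\tilde e_k\|^2_{\Lambda_{k+1}}\Big)\Big].
\]
\end{lemma}

\begin{proof}
Completion of squares (see e.g.,~\cite{astrom}) shows that $(N+1)J$ equals
\[
\E\Big[x_0^TS_0x_0+\sum_{k=0}^N w_k^TS_{k+1}w_k+\sum_{k=0}^N\|u_k+L_kx_k\|^2_{\Lambda_k}\Big].
\]
We have $x_0=\hat x_0+(x_0-m_0)$ and
\[
x_{k+1}=\hat x_{k+1}+(1-\delta_k)A_k\tilde e_k+\big(A_k(x_k-\check x_k)+w_k\big).
\]
The last bracket is centered, and its covariance does not depend on the policies. It is independent of $\F_k$ and of the randomization, which together determine $u_{k+1}$ and the other terms. Likewise, $x_0-m_0$ is independent of $u_0$. Expanding the squares gives the result.
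\end{proof}

\begin{definition}[Value functions]\label{def:val}
Let $d=(d_0,\dots,d_{N-1})$ be a sequence of offsets in $\mathbb R^n$. Starting from $U^d_N=0$ and $\Omega_N=\Omega_{N+1}=0$, define
\begin{align*}
U^d_k(e)&=\min\big\{\theta_k+\Omega_{k+1},\ q_k(e-d_k)+\E U^d_{k+1}(A_ke+\xi_{k+1})\big\},\\
\Omega_k&=\inf_d\E U^d_k(\xi_k).
\end{align*}
The value of information $\voi^d_k(e)$ is the second entry of the minimum minus the first. The quantities $U^\star_k$, $\Omega^\star_k$, and $\voi^\star_k$ are defined by the same recursion with $d=0$ as the only permitted sequence.
\end{definition}

Under $\mu^\star$, the cost of stage $k$ in $\Psi$ is $\theta_k\delta_k+(1-\delta_k)q_k(\tilde e_k)$, and the starred recursion is the associated Bellman equation. The policy $\pi^\star$ of~\cite{voi} transmits when $\voi^\star_k(\tilde e_k)\ge0$. Hence
\begin{equation}\label{eq:star}
\Psi(\pi^\star,\mu^\star)=\min_\pi\Psi(\pi,\mu^\star)=\Omega^\star_0 .
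\end{equation}

We record three consequences of the definition. First, $\Omega_k\le\Omega^\star_k$ and $U^0_k\le U^\star_k$, by backward induction. Second, a known shift of the mismatch can be absorbed in the offsets:
\begin{equation}\label{eq:shift}
U^d_k(e-e')=U^{d'}_k(e),\qquad\text{where } d'_t=d_t+A_{t-1}\cdots A_ke'\text{ for }t\ge k .
\end{equation}
Third, fix $j$, and define the \emph{free process} by $X_j=\xi_j$ and $X_{k+1}=A_kX_k+\xi_{k+1}$. The sequence
\begin{equation}\label{eq:mart}
\sum_{t=j}^{k-1}q_t(X_t-d_t)+U^d_k(X_k),\qquad j\le k\le N,
\end{equation}
is a submartingale. It is a martingale up to the first time $k$ at which $\voi^d_k(X_k)\ge0$, this time being $N$ if there is no such $k$. Therefore
\begin{equation}\label{eq:stop}
\E U^d_j(\xi_j)=\min_\tau\E\Big[\sum_{t=j}^{\tau-1}q_t(X_t-d_t)+\theta_\tau+\Omega_{\tau+1}\Big],
\end{equation}
where $\tau$ ranges over the $(\F_k)$-stopping times with $j\le\tau\le N$. The same formula holds for the starred quantities.

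We say that a \emph{run} starts at time $j$ if $j=0$ or $\delta_{j-1}=1$. It lasts until the next transmission.

\begin{proposition}\label{prop:global}
For each $j$, the infimum defining $\Omega_j$ is attained by some sequence $d^j$. Let $u_0=-L_0m_0$ and, at a time $k<N$ in a run that started at $j$, let
\begin{equation}\label{eq:opt}
\delta_k=\one\big\{\voi_k^{d^j}(\tilde e_k)\ge0\big\},\qquad
u_{k+1}=-L_{k+1}\big(\hat x_{k+1}+(1-\delta_k)A_kd^j_k\big).
\end{equation}
This profile is globally optimal, with $\Psi=\Omega_0$. In particular, the optimality gap of $(\pi^\star,\mu^\star)$ is $\frac\lambda{N+1}(\Omega^\star_0-\Omega_0)$.
\end{proposition}

\begin{proof}
Take a minimizing sequence $d^{(i)}$ for $\Omega_j$. We may assume that $d^{(i)}_t$ lies in the range of $G_t$ and that, for each $t$, it either converges or tends to infinity. Let $d_t$ be the limit in the first case and zero in the second. Then $\liminf_iU^{d^{(i)}}_t(e)\ge U^d_t(e)$, by backward induction on $t$. Indeed, in the first case this follows from Fatou's lemma, and in the second the left side is $\theta_t+\Omega_{t+1}$. One more use of Fatou's lemma shows that $d$ attains $\Omega_j$.

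Under (\ref{eq:opt}), stage $k$ costs $\theta_k\delta_k+(1-\delta_k)q_k(\tilde e_k-d^j_k)$, and $\tilde e_k$ coincides with the free process throughout the run. By (\ref{eq:stop}) and backward induction, the expected cost from the start of a run at time $j$ is $\Omega_j$.

Now take any profile with finite loss. Its randomization can be generated by seeds that are independent of the noises. By conditioning on the seeds, we may assume that the profile is deterministic. We show by backward induction that, if a run starts at $j$, the expected cost of the stages $k\ge j$ given $\F_{j-1}$ is at least $\Omega_j$. Here $\F_{-1}$ is trivial.

Let $\tau$ be the time of the next transmission, or $N$ if there is none. On the event $\{\tau>k\}$, the controller sees only silence at times $j+1,\dots,k+1$. On this event, $r_{k+1}$ therefore equals an $\F_{j-1}$-measurable vector. Write the $\Lambda_{k+1}$-orthogonal projection of that vector onto the range of $L_{k+1}A_k$ as $-L_{k+1}A_kd_k$. Then stage $k$ costs at least $q_k(X_k-d_k)$. Stage $\tau$ costs at least $\theta_\tau$, and the later stages cost at least $\Omega_{\tau+1}$ in conditional expectation. Given $\F_{j-1}$, the offsets are fixed, so (\ref{eq:stop}) gives the lower bound $\E U^d_j(\xi_j)\ge\Omega_j$.
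\end{proof}

\subsection{Emergence of the Optimality Gap}
We begin with the cases in which offsets are of no use. The scalar argument is the majorization argument of~\cite{hajek,lipsa}, included to cover time-varying data. The case $N=1$ is an instance of Anderson's inequality~\cite{anderson}.

\begin{proposition}\label{prop:zero}
If $n=1$ or $N\le2$, then $\Omega_j=\Omega^\star_j$ for all $j$.
\end{proposition}

\begin{proof}
Let $j<N$, and suppose that $\Omega_k=\Omega^\star_k$ for $k>j$. Then $U^0_j=U^\star_j$. Put $g^d_k=\theta_k+\Omega_{k+1}-U^d_k$. We have $g^d_N=0$ and
\begin{equation}\label{eq:g}
g^d_k(e)=\big(c_k-q_k(e-d_k)+f^d_k(e)\big)_+,\qquad f^d_k(e)=\E g^d_{k+1}(A_ke+\xi_{k+1}),
\end{equation}
with constants $c_k$ that do not depend on $d$. It suffices to prove that
\begin{equation}\label{eq:want}
\E g^d_j(\xi_j)\le\E g^0_j(\xi_j).
\end{equation}

Suppose first that $N\le2$. The function $F=c_j-q_j(e-d_j)$ is concave in $(e,d)$. The function $g^d_{j+1}$ is zero or the positive part of a concave function, so $f=f^d_j(e)$ is log-concave in $(e,d)$ by Pr\'ekopa's theorem. Both $F$ and $f$ are even in $(e,d)$. Since $f\ge0$,
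\[
g^d_j(e)=(F+f)_+=F_++\int_0^\infty\one\{F>-a\}\,\one\{f>a\}\,da .
\]
The first term and each integrand are even and log-concave in $(e,d)$. Their expectations at $e=\xi_j$ are thus even and log-concave in $d$, and so are largest at $d=0$. This proves (\ref{eq:want}).

Suppose next that $n=1$. For fixed $d$ and $c_k$, both sides of (\ref{eq:want}) are continuous in $A_k$, $G_k$, and $\Cov[\xi_k]$. We may thus assume that these numbers are nonzero, so that each $g^d_k$ is bounded and has compact support. By (\ref{eq:g}) and induction, $f^0_k$ and $g^0_k$ are even and nonincreasing in $|e|$. We claim that $\int_{\mathcal E}g^d_k\le\int_{\mathcal E^*}g^0_k$ for every set $\mathcal E$ of finite measure. Assume this at time $k+1$. Then
\[
\int_{\mathcal E}f^d_k\le\int_{\mathcal E^*}\E\,(g^d_{k+1})^*(A_ke+\xi_{k+1})\,de\le\int_{\mathcal E^*}f^0_k .
\]
The first inequality is Riesz's. The second follows from the hypothesis, because the convolution of a centered Gaussian density with the indicator of a centered interval is a mixture of indicators of centered intervals. With $\mathcal D=\mathcal E\cap\{g^d_k>0\}$, we obtain
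\[
\int_{\mathcal E}g^d_k=\int_{\mathcal D}\big(c_k-q_k(e-d_k)+f^d_k\big)\le\int_{\mathcal D^*}\big(c_k-q_k(e)+f^0_k\big)\le\int_{\mathcal E^*}g^0_k .
\]
This proves the claim. The density of $\xi_j$ is also a mixture of indicators of centered intervals, and (\ref{eq:want}) follows.
\end{proof}

Both counterexamples come from one family of planar systems. Write $e=(\alpha,\beta)^T$ and, for $\kappa,s>0$, consider
\begin{equation}\label{eq:family}
A_k=A=\begin{bmatrix}0&1\\-\kappa&\kappa\end{bmatrix},\qquad q_k(e)=\alpha^2,\qquad \xi_k=\begin{bmatrix}0\\ \kappa sz_k\end{bmatrix}.
\end{equation}
Silence then sends $(\alpha,\beta)$ to $(\beta,\kappa(\beta-\alpha+sz))$. The next lemma shows that these data arise exactly from a nondegenerate system.

\begin{lemma}\label{lem:real}
There is a time-invariant system with one input, one output, and positive definite $W,V,Q,R,M_0,Q_{N+1}$, none of which depends on $N$, for which (\ref{eq:family}) holds. By changing only $M_0$ and the measurement at time $0$, one can instead make $\Cov[\xi_0]$ any positive definite matrix.
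\end{lemma}

\begin{proof}
Let $F$ be a $2\times2$ matrix, and let $p,p'$ be nonzero orthogonal vectors such that $p'$ and $Fp'$ are linearly independent. Choose $P_0\succ0$ with $\|p'\|_{P_0}>\|Fp'\|_{P_0}$. For $P=\varepsilon P_0$ and small $\varepsilon>0$, the matrix $\bar Q=pp^T+P-F^TPF$ is positive definite, as one sees in the basis $(p',p)$. Put
\[
\bar S=P+pp^T,\qquad \bar B=P^{-1}p,\qquad \bar R=1+p^TP^{-1}p .
\]
Then $\bar S\bar B=\bar Rp$ and $\bar B^T\bar S\bar B+\bar R=\bar R^2$. Hence
\[
\bar S\bar B(\bar B^T\bar S\bar B+\bar R)^{-1}\bar B^T\bar S=pp^T,\qquad \bar S=\bar Q+F^T(\bar S-pp^T)F .
\]

For the control data, take $F=A$, $p=(A^T)^{-2}(1,0)^T$, and $p'=A^2(0,1)^T$. Set $(B,R,Q,Q_{N+1})=(\bar B,\bar R,\bar Q,\bar S)$. Then $S_k=\bar S$ for all $k$, and $G_k=(A^T)^2pp^TA^2=\diag(1,0)$.

For the filter data, take $F=A^T$, $p=(0,\kappa s)^T$, and $p'=(1,0)^T$. Set $(C,V,W,M_0)=(\bar B^T,\bar R,\bar Q,\bar S)$. At every time, the prediction covariance is $\bar S$, the filtering covariance is $P$, and $\Cov[\xi_k]=pp^T$.

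To obtain $\Cov[\xi_0]=\Sigma\succ0$, take $M_0=P+\Sigma$, $C_0=I$, and $V_0=(P^{-1}-M_0^{-1})^{-1}$, and pad the later output matrices with a zero row. The filtering covariance at time $0$ is still $P$, so nothing else changes.
\end{proof}

We will let $\kappa\to\infty$ with $s$ fixed. The limit involves
\begin{gather*}
\bar h(\alpha,\beta)=(1-\beta^2)_+,\qquad \psi(\beta)=\tfrac43\min\{1,(2-\beta^2)_+\}^{3/2},\\
\K=\{\alpha^2<1+\bar h\}=\{|\alpha|<1\}\cup\{\alpha^2+\beta^2<2\}.
\end{gather*}
Let $\mathcal H$ be the set of Borel functions $h:\mathbb R^2\to[0,2]$ that vanish for $|\beta|\ge2$. For $\eta\in\mathbb R$, define
\[
(\T_\eta h)(\alpha,\beta)=\E\Big(1-\beta^2+h\big(\beta,\kappa(\beta-\alpha-\eta+sz)\big)\Big)_+ .
\]

\begin{lemma}\label{lem:op}
If $\kappa s\ge4$, then $\T_\eta$ is a contraction of $\mathcal H$ in the supremum norm, and $0\le\T_\eta h-\bar h\le4/(\kappa s)$ for $h\in\mathcal H$. If $h_\kappa\in\mathcal H$ converges uniformly to $\bar h$ as $\kappa\to\infty$, then, pointwise and boundedly,
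\[
\kappa\,(\T_\eta h_\kappa-\bar h)(\alpha,\beta)\to\psi(\beta)\,\varphi_s(\beta-\alpha-\eta).
\]
\end{lemma}

\begin{proof}
For $h\in\mathcal H$, we have
\[
\kappa(\T_\eta h-\bar h)=\int_{-2}^2\Big[\big(1-\beta^2+h(\beta,y)\big)_+-(1-\beta^2)_+\Big]\varphi_s\Big(\frac y\kappa-\beta+\alpha+\eta\Big)dy .
\]
The bracket lies in $[0,2]$, vanishes for $|\beta|\ge2$, and is $1$-Lipschitz in $h$. Since $\varphi_s\le0.4/s$, the first assertions follow. The limit follows by bounded convergence, because for $h=\bar h$ the bracket equals $(\min\{1,2-\beta^2\}-y^2)_+$, whose integral is $\psi(\beta)$.
\end{proof}

For an even integrable function $\rho\ge0$, let
\[
m_\rho(\eta)=\iint_\K\rho(\alpha)\,\psi(\beta)\,\varphi_s(\beta-\alpha-\eta)\,d\alpha\,d\beta .
\]
This will be the limiting benefit of an offset $\eta$. The weights we need are $\varphi$ and the functions
\[
\rho_1=\varphi_s,\qquad \rho_{t+1}(\beta)=\int\rho_t(\alpha)\one_\K(\alpha,\beta)\varphi_s(\beta-\alpha)\,d\alpha .
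\]
The next lemma is where the nonconvexity of $\K$ enters.

\begin{lemma}\label{lem:key}
For every sufficiently small $s>0$, the following hold.
\begin{enumerate}
\item[(i)] There is $\eta$ with $m_\varphi(\eta)>m_\varphi(0)$.
\item[(ii)] There are $T\ge1$ and $\eta$ with $m_{\rho_T}(\eta)>m_{\rho_T}(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $m_\rho$ is smooth and even, so it suffices to show that $m_\rho''(0)>0$. We have $m_\rho''(0)=\int\rho f$, where
\[
f(\alpha)=\int\one_\K(\alpha,\beta)\,\psi(\beta)\,\varphi_s''(\beta-\alpha)\,d\beta
\]
is even and bounded. Let $s\le1/10$, and put $\chi=\chi(\alpha)=(|\alpha|-1)/s$. We first prove that
\begin{equation}\label{eq:f}
f(\alpha)\ge c_*s^{-2}\chi\,\one\{0\le\chi\le1\}-8s^{-1}\varphi(\chi)\,\one\{\chi<0\}-\epsilon_s,
\end{equation}
where $c_*=\frac83\varphi(3)$ and $\epsilon_s=2s^{-3}\varphi(\sqrt2/s)$.

If $0\le\alpha<1$, the section of $\K$ is the whole line. The function $\psi$ is $4$-Lipschitz and is constant on $[-1,1]$. Integration by parts gives
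\[
|f(\alpha)|\le4\int_{|\beta|>1}|\varphi_s'(\beta-\alpha)|\,d\beta=4\varphi_s(1-\alpha)+4\varphi_s(1+\alpha)\le8s^{-1}\varphi(\chi).
\]
If $\alpha\ge\sqrt2$, then $f(\alpha)=0$. If $1\le\alpha<\sqrt2$, the section is $|\beta|<\gamma$ with $\gamma=\sqrt{2-\alpha^2}\le1$. Writing $\omega(x)=x\varphi(x)$, we get
\[
f(\alpha)=\frac4{3s^2}\Big[\omega\Big(\frac{\alpha-\gamma}s\Big)-\omega\Big(\frac{\alpha+\gamma}s\Big)\Big].
\]
Here $\sqrt2\le\alpha+\gamma\le2$, and $\omega$ decreases on $[1,\infty)$, so the second term contributes at least $-\epsilon_s$. The first term is nonnegative. When $\chi\le1$, its argument is $2\chi(2+s\chi)/(\alpha+\gamma)\in[2\chi,3\chi]$, so it contributes at least $c_*s^{-2}\chi$. This proves (\ref{eq:f}).

For (i), integrating (\ref{eq:f}) against $\varphi$ gives $\int\varphi f\ge c_*\varphi(2)/s-8\varphi(0)-\epsilon_s$, which is positive for small $s$.

For (ii), let $\rho=\sum_{t\ge1}\rho_t$. Let $Z_t$ be a random walk with $Z_0=0$ and step density $\varphi_s$. Then $\rho_t$ is the density of $Z_t$ on the event that $(Z_i,Z_{i+1})\in\K$ for all $i<t$. This event requires $|Z_i|<\sqrt2$ for all $i<t$, and it holds whenever $|Z_i|<1$ for all $i<t$.

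From any starting point, the walk is outside $(-\sqrt2,\sqrt2)$ after $\lceil6/s^2\rceil$ steps with probability at least $1/2$. Its mean exit time is thus at most $2\lceil6/s^2\rceil$, and
\[
\int\rho\le13s^{-2}.
\]
Put $I=\int_{|\alpha|<1}\rho(\alpha)\varphi(\chi)\,d\alpha$. From $\alpha\in(-1,1)$, the walk leaves $(-1,1)$ in one step with probability at most $e^{-\chi^2/2}\le3\varphi(\chi)$. It leaves this interval almost surely. Summing over the time of the first exit gives $3I\ge\Prob(|Z_1|<1)\ge3/4$, so $I\ge1/4$.

The recursion implies $\rho(\beta)\ge\int_{|\alpha|<1}\rho(\alpha)\varphi_s(\beta-\alpha)\,d\alpha$. Keeping only the steps across the nearer endpoint, we find
\[
\int\rho\,\chi\,\one\{0\le\chi\le1\}\ge\int_{|\alpha|<1}\rho(\alpha)\int_0^1x\,\varphi(|\chi|+x)\,dx\,d\alpha .
\]
Let $D=s^{-1/4}$. If $|\chi|\le D$, the part $0\le x\le1/D$ of the inner integral is at least $e^{-3/2}\varphi(\chi)/(2D^2)\ge s^{1/2}\varphi(\chi)/9$. The points with $|\chi|>D$ contribute at most $13s^{-2}\varphi(D)$ to $I$. By (\ref{eq:f}),
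\[
\int\rho f\ge\frac{c_*}9s^{-3/2}\big(I-13s^{-2}\varphi(s^{-1/4})\big)-8s^{-1}I-13s^{-2}\epsilon_s .
\]
Since $I\ge1/4$, the right side is positive for small $s$. As $\int\rho f=\sum_t\int\rho_tf$, some term of this sum is positive.
\end{proof}

We can now identify the dimensions and horizons for which the equilibrium is always optimal.

\begin{theorem}\label{thm:dich}
The equilibrium $(\pi^\star,\mu^\star)$ is globally optimal in every rate-regulation tradeoff with state dimension $n$ and horizon $N$ if and only if $n=1$ or $N\le2$.
\end{theorem}

\begin{proof}
Sufficiency follows from Propositions~\ref{prop:global} and~\ref{prop:zero}. For necessity, consider first $n=2$ and $N=3$. Fix $s$ and $\eta$ as in Lemma~\ref{lem:key}(i). Take the system of Lemma~\ref{lem:real} with $\Cov[\xi_0]=\diag(1,\kappa^2)$, and take $\lambda=1/2$ and $(\ell_0,\ell_1,\ell_2)=(2,2,1)$, so that $\theta_k=\ell_k$. The starred recursion gives
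\begin{align*}
U^\star_2(e)&=\min\{1,\alpha^2\},&\Omega^\star_2&=0,\\
U^\star_1(e)&=2-\big(1-\alpha^2+(1-\beta^2)_+\big)_+,&\Omega^\star_1&=\E\min\{1,\kappa^2s^2z^2\}.
\end{align*}
With $\zeta=(0,\kappa\eta)^T$, it follows that $\E U^\star_1(Ae+\xi_1-\zeta)=2-(\T_\eta\bar h)(e)$. The same identity with $\eta=0$ shows that $\pi^\star$ is silent at time $0$ exactly on
\[
\K_\kappa=\{\alpha^2<\Omega^\star_1+\T_0\bar h\}.
\]
As $\kappa\to\infty$, we have $\Omega^\star_1\to1$ and $\T_0\bar h\to\bar h$. Thus $\one_{\K_\kappa}\to\one_\K$ almost everywhere.

Take $d=(0,\zeta,A\zeta)$. By (\ref{eq:shift}), $U^d_1(e)=U^0_1(e-\zeta)\le U^\star_1(e-\zeta)$. Bound $U^d_0$ by the second entry of its minimum on $\K_\kappa$, and by the first entry elsewhere. This gives
\[
\Omega^\star_0-\Omega_0\ge\E\big[\one_{\K_\kappa}(\xi_0)\,(\T_\eta\bar h-\T_0\bar h)(\xi_0)\big].
\]
The integrand vanishes unless $|\alpha|,|\beta|<2$, and $\xi_0$ has density $\kappa^{-1}\varphi(\alpha)\varphi(\beta/\kappa)$. By Lemma~\ref{lem:op} and bounded convergence, $\kappa^2$ times the right side tends to $\varphi(0)(m_\varphi(\eta)-m_\varphi(0))>0$. Hence the gap is positive for large $\kappa$.

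For $N>3$, set $\ell_k=0$ for $k\ge3$. The value functions then vanish from time $3$ on, and the calculation is unchanged. For $n>2$, append independent state components that are unobserved, uncontrolled, and unpenalized.
\end{proof}

The prices in this proof vary with time, and the initial mismatch was chosen freely. The next theorem shows that neither feature is responsible for the gap.

\begin{theorem}\label{thm:lti}
There are a time-invariant system with $n=2$, one input, one output, and $\ell_k=1$, and a multiplier $\lambda\in(0,1)$, all independent of $N$, such that
\[
\liminf_{N\to\infty}\Big(\Phi(\pi^\star,\mu^\star)-\min_{\pi,\mu}\Phi(\pi,\mu)\Big)>0 .
\]
The weights and covariances are positive definite, and $Q_{N+1}$ and $M_0$ are stationary solutions of the control and filter Riccati equations.
\end{theorem}

\begin{proof}
Fix $s$, $T$, and $\eta$ as in Lemma~\ref{lem:key}(ii), and take the time-invariant system of Lemma~\ref{lem:real} with $\kappa s\ge4$. The proof has three parts.

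In the first part, we bound the cost of the equilibrium from below. Let $h=h_\kappa\in\mathcal H$ be the fixed point of $\T_0$. By Lemma~\ref{lem:op}, $h_\kappa\to\bar h$ uniformly as $\kappa\to\infty$. Define
\[
g(e)=\big(1-\alpha^2+h(e)\big)_+\in[0,3],\qquad \K_\kappa=\{g>0\},\qquad \theta=1+\E g(\xi),
\]
where $\xi$ has the common law of the $\xi_k$. Take $\lambda=1/(1+\theta)$, so that the price is $\theta$. With $\zeta=(0,\kappa\eta)^T$, we have
\[
\E g(Ae+\xi)=h(e),\qquad \E g(Ae+\xi-\zeta)=(\T_\eta h)(e).
\]
Consequently,
\begin{equation}\label{eq:acoe}
1-g(e)=\min\big\{\theta-\E g(\xi),\ \alpha^2-\E g(Ae+\xi)\big\}.
\end{equation}
The minimum is given by the second entry on $\K_\kappa$ and by the first entry elsewhere. Under $\mu^\star$ and any triggering policy, (\ref{eq:acoe}) shows that the expected cost of stage $k$ is at least $1-\E g(\tilde e_k)+\E g(\tilde e_{k+1})$. Summing over $k$ gives
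\begin{equation}\label{eq:low}
\Omega^\star_0\ge N-3 .
\end{equation}

In the second part, we construct a competing profile. The \emph{age} of a time $k$ in a run that started at $j$ is $k-j$. Let the offset at age $t$ be zero for $t\le T$ and $A^{t-T-1}\zeta$ for $t>T$. Use the control law in (\ref{eq:opt}) with these offsets. Let $e_k$ be $\tilde e_k$ minus the current offset, and let the trigger be silent exactly when $e_k\in\K_\kappa$.

After a transmission, $e_{k+1}=\xi_{k+1}$. After silence, $e_{k+1}=Ae_k+\xi_{k+1}$, except at age $T$, where $e_{k+1}=Ae_k+\xi_{k+1}-\zeta$. By (\ref{eq:acoe}), the cost of stage $k$ equals
\[
1-g(e_k)+\E[g(e_{k+1})|\F_k]-\one\{k\text{ has age }T,\ \delta_k=0\}\,(\T_\eta h-h)(e_k).
\]
Let $X_t$ be the free process started at time $0$, and put
\[
\Delta=\E\big[\one\{X_0,\dots,X_T\in\K_\kappa\}\,(\T_\eta h-h)(X_T)\big].
\]
Whether a run starts at $j$ is independent of $\xi_j,\xi_{j+1},\dots$. Summing over $k$ therefore yields
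\begin{equation}\label{eq:up}
\Omega_0\le N+3-\Delta\sum_{j=0}^{N-1-T}\Prob(\text{a run starts at }j).
\end{equation}
Given $\F_k$, the second coordinate of $e_{k+1}$ is Gaussian with standard deviation $\kappa s\ge4$. Its modulus is thus at least $2$ with probability at least $1/2$. In that event, either $\delta_{k+1}=1$, or the first coordinate of $e_{k+2}$ has modulus at least $2$ and $\delta_{k+2}=1$. Hence the sum in (\ref{eq:up}) is at least $N/4-O(1)$. If $\Delta>0$, then (\ref{eq:low}), (\ref{eq:up}), and Proposition~\ref{prop:global} show that the lower limit in the theorem is at least $\lambda\Delta/4$.

In the third part, we show that $\Delta>0$ for large $\kappa$. Write $X_t=(\alpha_t,\alpha_{t+1})^T$. Then $\alpha_0=0$, $\alpha_1=\kappa sz_0$, and $\alpha_{t+1}=\kappa(\alpha_t-\alpha_{t-1}+sz_t)$ for $t\ge1$. The density of $(\alpha_1,\dots,\alpha_{T+1})$ is
\[
\kappa^{-T-1}\,\varphi_s\Big(\frac{\alpha_1}\kappa\Big)\prod_{t=1}^T\varphi_s\Big(\frac{\alpha_{t+1}}\kappa-\alpha_t+\alpha_{t-1}\Big).
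\]
The integrand defining $\Delta$ vanishes unless $|\alpha_t|<2$ for all $t\le T+1$. The point $X_0$ always lies in both $\K_\kappa$ and $\K$, and $\one_{\K_\kappa}\to\one_\K$ almost everywhere. By Lemma~\ref{lem:op} and bounded convergence, $\kappa^{T+2}\Delta$ tends to
\begin{multline*}
\varphi_s(0)\int\prod_{t=1}^T\big[\varphi_s(\alpha_t-\alpha_{t-1})\one_\K(\alpha_t,\alpha_{t+1})\big]\,\psi(\alpha_{T+1})\\
\times\big[\varphi_s(\alpha_{T+1}-\alpha_T-\eta)-\varphi_s(\alpha_{T+1}-\alpha_T)\big]\,d\alpha_1\cdots d\alpha_{T+1}.
\end{multline*}
Integrating out $\alpha_1,\dots,\alpha_{T-1}$ produces $\rho_T(\alpha_T)$. The limit is therefore $\varphi_s(0)(m_{\rho_T}(\eta)-m_{\rho_T}(0))$, which is positive.
\end{proof}

\begin{remark}
Each of Theorems~\ref{thm:dich} and~\ref{thm:lti} contradicts Theorem~1 of~\cite{voi2}. The assertion that fails is the third step of the proof there, by which any triggering policy can be replaced with a symmetric one at no loss. The equilibrium theorem of~\cite{voi} is not affected. By (\ref{eq:star}), in our examples \emph{no} triggering policy makes the controller based on (\ref{eq:lin}) optimal. The competing profile in Theorem~\ref{thm:lti} does not depend on $N$, so the same conclusion holds for the long-run average loss.
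\end{remark}

\subsection{Bound on the Optimality Gap}
Although the gap can be positive, it is never large in relative terms. The idea is to run an optimal policy on the mismatch and on its mirror image, and to transmit as soon as either copy does. We write $\Omega_j(\theta)$ and $\Omega^\star_j(\theta)$ to display the dependence on the sequence of prices.

\begin{theorem}\label{thm:two}
For every system, horizon, and sequence of prices,
\begin{equation}\label{eq:sand}
\Omega^\star_0(\theta/2)\le\Omega_0(\theta)\le\Omega^\star_0(\theta)\le2\,\Omega_0(\theta).
\end{equation}
In particular, $\Phi(\pi^\star,\mu^\star)\le2\min_{\pi,\mu}\Phi(\pi,\mu)$.
\end{theorem}

\begin{proof}
By (\ref{eq:shift}), $\E U^d_{k+1}(A_ke+\xi_{k+1})=\E U^{d'}_{k+1}(\xi_{k+1})$ for a suitable $d'$, and this is at least $\Omega_{k+1}$. Both entries of the minimum in Definition~\ref{def:val} are thus at least $\Omega_{k+1}$, so that
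\begin{equation}\label{eq:floor}
U^d_k(e)\ge\Omega_{k+1}\qquad\text{for all }k,\ d,\ e .
\end{equation}

We prove $\Omega^\star_j(\theta/2)\le\Omega_j(\theta)$ by backward induction, the cases $j\ge N$ being trivial. Let $d=d^j$ be as in Proposition~\ref{prop:global}, and let $X$ be the free process started at $j$. Let $\tau^\pm$ be the first time $k\ge j$ at which $\voi^d_k(\pm X_k)\ge0$, or $N$ if there is none. Put $\sigma=\min\{\tau^+,\tau^-\}$. Since $-\xi_k$ has the same law as $\xi_k$, the martingale property of (\ref{eq:mart}) holds for both $X$ and $-X$. Optional stopping gives, for each sign,
\[
\Omega_j=\E\Big[\sum_{t=j}^{\sigma-1}q_t(\pm X_t-d_t)+U^d_\sigma(\pm X_\sigma)\Big].
\]
We average these two identities. The running costs average to $q_t(X_t)+q_t(d_t)\ge q_t(X_t)$. One of the two terminal values equals $\theta_\sigma+\Omega_{\sigma+1}$, and the other is at least $\Omega_{\sigma+1}$ by (\ref{eq:floor}). Hence
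\[
\Omega_j(\theta)\ge\E\Big[\sum_{t=j}^{\sigma-1}q_t(X_t)+\tfrac12\theta_\sigma+\Omega_{\sigma+1}(\theta)\Big]\ge\Omega^\star_j(\theta/2).
\]
The last step uses the induction hypothesis and the starred form of (\ref{eq:stop}).

The middle inequality in (\ref{eq:sand}) was noted after Definition~\ref{def:val}. Doubling the prices at most doubles the cost of any triggering policy under $\mu^\star$, so $\Omega^\star_0(\theta)\le2\Omega^\star_0(\theta/2)$. This gives the last inequality. The bound on $\Phi$ follows from Lemma~\ref{lem:red}, since $c\ge0$.
\end{proof}

\begin{remark}
The first inequality in (\ref{eq:sand}) says that the freedom to exploit silence is worth no more than halving the price of communication. It also bounds the gap of a given system by $\frac\lambda{N+1}(\Omega^\star_0(\theta)-\Omega^\star_0(\theta/2))$. This bound is found by solving the dynamic program of~\cite{voi} twice, with no search over offsets.
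\end{remark}

\section{Analytical Examples}\label{sec:ex}
The first example illustrates the system in the proof of Theorem~\ref{thm:dich}. For large $\kappa$, a transmission is almost always needed at time $1$ or time $2$. Transmitting at time $0$ then costs about $3$ in total, while silence costs about $\alpha^2+\min\{2,\beta^2+1\}$. Silence is cheaper precisely on $\K$. The later transmission is avoided only when the controller happens to predict $\beta-\alpha+sz$ very accurately, and $m_\varphi(\eta)$ measures the benefit of predicting the value $\eta$.

As $s\to0$, $m_\varphi(\eta)$ tends to the integral $\bar m(\eta)$ of $\varphi(\alpha)\psi(\beta)$, with respect to $\alpha$, along the chord $\beta=\alpha+\eta$ of $\K$. The central chord ends at the re-entrant corners $\pm(1,1)$. For small $\eta>0$, the chord is
\[
-\eta/2-\sqrt{1-\eta^2/4}<\alpha<1 .
\]
One end slides along the edge of the strip and loses no length, while the other slides along the circle and gains length. Hence
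\[
\bar m(\eta)=\bar m(0)+\tfrac23\varphi(1)|\eta|+O(\eta^2),
\]
and the prediction $\eta=0$ is a strict local minimum of the benefit.

The second example concerns the constant in Theorem~\ref{thm:two}. The proof of (\ref{eq:sand}) uses only that the $\xi_k$ are independent, symmetric, and square integrable. In this wider class, the constant is optimal. Indeed, let $n=N=1$ and $G_0=\theta_0=1$, and let $\xi_0=\pm1$ with equal probabilities. Then $\Omega^\star_0=1$, whereas the offset $d_0=1$ achieves the cost $1/2$. A smaller constant for Gaussian noise would thus require an argument that uses more than symmetry.

\section{Conclusion}\label{sec:concl}
We showed that the symmetric value-of-information equilibrium is guaranteed to be globally optimal exactly for scalar systems and for horizons of at most two, and that it can fail to be optimal in the stationary regime of a second-order plant. A global optimum keeps the value-of-information rule but needs offsets during silence, and omitting them costs at most a factor of two. The gaps in our Gaussian examples are very small, and we have not tried to maximize them. For Gaussian noise, the supremum of $\Omega^\star_0/\Omega_0$ lies in $(1,2]$, and its exact value remains open.

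\end{document}
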